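\documentclass[aps,reprint,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill $\blacksquare$\end{trivlist}}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Faster Strong Simulation of Universal Quantum Circuits\\ from Low-Nullity Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any amplitude of a Clifford+\(T\) circuit with \(t\) \(T\) gates can be computed exactly and deterministically in time \(2^{0.358t}\), up to polynomial factors. The same scaling holds for estimating multi-Pauli measurement probabilities to relative error. This improves on the exponent \(0.463\) found by Kocia and on the best later exponent, just under \(0.39\), of Tang, Zhu, Bai and Wang. Those algorithms expand the magic state into stabilizer states. We expand it into far fewer terms, each of which is an unstructured state on about \(0.73t\) qubits placed in a stabilizer code. We then evaluate each term by fast matrix multiplication, using the tripartite normal form of stabilizer states. The resulting exponent is \(\frac16\log_2[6^6(2^{\omega/6}-1)/5^5]\), where \(\omega\) is the exponent of matrix multiplication. It is below \(0.358\) given the recent bound \(\omega\le 9/4\), and already below \(0.373\) given the Coppersmith--Winograd bound. The algorithm uses memory \(2^{0.243t}\), which can be traded against time. It does not give a new bound on the stabilizer rank itself.
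\end{abstract}
\maketitle

\section{Introduction}

The cost of classically simulating a Clifford+\(T\) circuit is governed by its number \(t\) of \(T\) gates. Each such gate can be replaced by a postselected Clifford gadget that consumes the magic state
\begin{equation}
\ket T=(\ket0+\zeta\ket1)/\sqrt2,\qquad \zeta=e^{i\pi/4}.
\end{equation}
After this replacement~\cite{BSS,BG}, every amplitude of the circuit has the form
\begin{equation}
\label{eq:overlap}
\braket{\phi}{T^{\otimes t}},
\end{equation}
where \(\ket\phi\) is an efficiently computable multiple of a \(t\)-qubit stabilizer state. Every output probability, including every marginal, is a known multiple of a multi-Pauli measurement probability
\begin{equation}
\label{eq:prob}
p=\big\|\Pi\,\ket{T^{\otimes t}}\ket{0^{n-t}}\big\|^2,\qquad \Pi=\prod_i\frac{I+P_i}{2},
\end{equation}
where the \(P_i\) are commuting Hermitian Pauli operators on \(n\) qubits. By \emph{strong simulation} we mean computing Eq.~\ref{eq:overlap} exactly and Eq.~\ref{eq:prob} to relative error.

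The fastest known worst-case algorithms for these tasks rest on the stabilizer rank \(\chi_t\), the least number of stabilizer states whose span contains \(\ket{T^{\otimes t}}\). Bravyi, Smith and Smolin obtained the exponent \(0.468\) from \(\chi_6\le7\)~\cite{BSS}. Kocia lowered it to \(0.463\) by showing \(\chi_{12}\le47\)~\cite{Kocia}. Qassim, Pashayan and Gosset reached \(\frac14\log_23\approx0.3963\) by contracting magic cat states~\cite{QPG}, and partial decompositions give the same value~\cite{KWV}. Most recently, Tang, Zhu, Bai and Wang proved \(\chi_t=\mathcal O(2^{(0.39-\delta)t})\) for some \(\delta>0\) and gave a matching polynomial-space algorithm~\cite{Tang}. To our knowledge this is the best exponent to date. The smaller values \(3/8\)~\cite{Bevins} and \(0.371\)~\cite{Tang} are known for the face-type magic state, which is not Clifford equivalent to \(\ket T\).

All of these methods continue expanding until every term can be evaluated in polynomial time. Here we stop much earlier, and we balance the number of terms against the cost of evaluating one of them.

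Our results are as follows.
\begin{enumerate}
\item Tensor powers of any single-qubit state can be written as short sums of states of reduced stabilizer nullity. We give an explicit trade-off between the number of terms and the nullity (Theorem~\ref{th:decomp}).

\item The overlap of a \(k\)-qubit stabilizer state with a product of three \emph{arbitrary} \(k/3\)-qubit states can be computed in time \(2^{\tau k/6}\poly(k)\), if \(N\times N\) matrices can be multiplied in \(\mathcal O(N^\tau)\) operations (Theorem~\ref{th:mm}).

\item Together these give strong simulation in time \(2^{\sigma(\tau)t}\), up to polynomial factors, where
\begin{equation}
\label{eq:sigma}
\sigma(\tau)=\frac16\log_2\left[\frac{6^6}{5^5}\left(2^{\tau/6}-1\right)\right]
\end{equation}
(Theorem~\ref{th:main} and Corollary~\ref{co:sim}).
\begin{itemize}
\item The bound \(\omega\le9/4\)~\cite{OAI,DLSW,Pass} gives time \(2^{0.358t}\) and memory \(2^{0.243t}\).
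\item The improvement does not depend on that bound. The older bound \(\omega<2.376\)~\cite{CW} gives time \(2^{0.373t}\).
\end{itemize}

\item For any fixed \(0<f\le1\), memory \(2^{0.243ft}\) suffices for time \(2^{(0.39-0.032f)t}\) (Corollary~\ref{co:tradeoff}).
\end{enumerate}

Several ingredients come from earlier work. Hermite interpolation at the six single-qubit stabilizer states appears in Ref.~\cite{Tang}, as does the idea of freezing a subset of the qubits at an interpolation point. The tripartite normal form is due to Bravyi, Fattal and Gottesman~\cite{BFG}. Liu and Zhou combined it with matrix multiplication tensors to prove \emph{lower} bounds on \(\chi_t\)~\cite{LZ}. Evaluating stabilizer overlaps by dense linear algebra across cuts is the basis of rank-width simulation~\cite{VDVB,KK,deColnet}, which has also been combined with stabilizer decompositions~\cite{CL}. In exact exponential algorithms, three-way splitting followed by fast matrix multiplication goes back to Williams~\cite{Williams} and Dorn~\cite{Dorn}, and covering families are used to pass to smaller instances in Ref.~\cite{FGLS}.

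The new point is that the matrix multiplication step costs the same whatever states it is given. The terms of the expansion therefore need not remain product states, as they must in Ref.~\cite{Tang}, and a nearly optimal set cover can be used to choose the frozen qubits.

\section{Low-Nullity Reduction}
\label{sec:decomp}

A \emph{Clifford encoding} of \(k\) qubits into \(m\) qubits is a map that appends \(m-k\) qubits in the state \(\ket0\) and then applies a Clifford circuit. The states in its image have stabilizer nullity at most \(k\)~\cite{BCHK}.

\begin{definition}
An \((M,k)\) \emph{decomposition} of an \(m\)-qubit vector \(\ket\Psi\) is an identity
\begin{equation}
\ket\Psi=\sum_{i=1}^{M}V_i\ket{\eta_i},
\end{equation}
where each \(V_i\) is a Clifford encoding of \(k\) qubits and each \(\ket{\eta_i}\) is an arbitrary \(k\)-qubit vector.
\end{definition}

Stabilizer decompositions are the case \(k=0\). Section~\ref{sec:mm} shows that a term can be evaluated at a cost of \(x^k\), with \(x\approx1.297\). The quantity to minimize is therefore \(Mx^k\). We do so in two steps.

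\subsection{Reduction to Low Hamming Weight}

Let \(H\) be the Hadamard gate, let \(S=\text{diag}\{1,i\}\), and set
\begin{equation}
(G_1,\ldots,G_6)=(I,\,X,\,H,\,HX,\,SH,\,SHX).
\end{equation}
The vectors \(G_j\ket0\) are the six single-qubit stabilizer states. Let \(\ket{D_w}\) be the sum of all \(m\)-bit computational basis states of Hamming weight \(w\). The first step is the interpolation argument of Sec.~3.2 of Ref.~\cite{Tang}, which we include with its proof.

\begin{lemma}[Six-Point Interpolation]
\label{le:hermite}
Let \(m=6d\). For every single-qubit vector \(\ket\psi\) there are coefficients \(c_{jw}\) such that
\begin{equation}
\label{eq:hermite}
\ket{\psi^{\otimes m}}=\sum_{j=1}^{6}G_j^{\otimes m}\sum_{w=0}^{d}c_{jw}\ket{D_w}.
\end{equation}
For \(\psi=T\), they can be found in \(\mathbb Q(\zeta)\) in time \(\poly(m)\).
\end{lemma}
\begin{proof}
Let \(\ell\) be a linear functional that vanishes on \(G_j^{\otimes m}\ket{D_w}\) for all \(j\) and all \(w\le d\). It suffices to show that \(\ell\) vanishes on \(\ket{\psi^{\otimes m}}\).

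The function \(Q(v)=\ell(v^{\otimes m})\) is a homogeneous polynomial of degree \(m\) on \(\mathbb C^2\), and
\begin{equation}
Q\big(G_j(\ket0+z\ket1)\big)=\sum_{w=d+1}^{m}z^w\,\ell\big(G_j^{\otimes m}\ket{D_w}\big).
\end{equation}
Thus \(Q\) has a zero of multiplicity at least \(d+1\) at each of six distinct points of the projective line. Since \(6(d+1)>m\), we have \(Q=0\).

Both sides of Eq.~\ref{eq:hermite} are permutation symmetric, so it is a system of \(m+1\) linear equations, one for each Hamming weight. The amplitude of \(G^{\otimes m}\ket{D_w}\) on a string of weight \(u\) is the coefficient of \(z^w\) in
\begin{equation}
(G_{00}+zG_{01})^{m-u}(G_{10}+zG_{11})^{u}.
\end{equation}
For \(\psi=T\), the system can therefore be written down and solved over \(\mathbb Q(\zeta)\) in polynomial time.
\end{proof}

\subsection{Covering the Low-Weight Strings}

Listing the strings in Eq.~\ref{eq:hermite} individually would take about \(2^{0.65m}\) terms. We instead group together strings that are supported inside a common set of \(k\) positions. The sets come from the standard greedy covering argument~\cite{Lovasz}.

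\begin{lemma}[Greedy Cover]
\label{le:cover}
Let \(1\le d\le k\le m\). There are \(k\)-element subsets \(F_1,\ldots,F_R\) of \(\{1,\ldots,m\}\), with
\begin{equation}
\label{eq:cover}
R\le(m+1)\binom md\Big/\binom kd,
\end{equation}
such that every subset of size at most \(d\) lies in some \(F_r\). They can be found in time \(8^m\poly(m)\) and memory \(2^m\poly(m)\).
\end{lemma}
\begin{proof}
It is enough to cover the sets of size exactly \(d\). A uniformly random \(k\)-set contains a given \(d\)-set with probability \(\rho=\binom kd/\binom md\). By averaging, some \(k\)-set contains at least a fraction \(\rho\) of the \(d\)-sets that are still uncovered. Choose such a set and repeat.

After \(\lceil m/\rho\rceil\le(m+1)/\rho\) rounds, at most \(2^me^{-m}<1\) sets are uncovered. Each round covers a new set, so there are also at most \(2^m\) rounds. One round takes time \(4^m\poly(m)\) by exhaustive search, and only lists of subsets need to be stored.
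\end{proof}

\begin{theorem}[Low-Nullity Decomposition]
\label{th:decomp}
Let \(d\ge1\), \(m=6d\), \(x\ge6/5\) and \(k=\lfloor dx/(x-1)\rfloor\). For every single-qubit vector \(\ket\psi\), the vector \(\ket{\psi^{\otimes m}}\) has an \((M,k)\) decomposition with
\begin{equation}
\label{eq:weighted}
Mx^k\le6(m+1)^2\left[\frac{6^6}{5^5}(x-1)\right]^d.
\end{equation}
\end{theorem}
\begin{proof}
Put \(\theta=1-1/x\), so that \(k=\lfloor d/\theta\rfloor\). Since \(1/6\le\theta<1\), we have \(d\le k\le m\).

Take the sets of Lemma~\ref{le:cover}. Assign each string \(y\) of weight \(|y|\le d\) to the first \(F_r\) that contains its support, and let \(Y_r\) be the set of strings assigned to \(F_r\). Define the \(k\)-qubit vectors
\begin{equation}
\label{eq:eta}
\ket{\eta_{jr}}=\sum_{y\in Y_r}c_{j,|y|}\,\ket{y_{F_r}},
\end{equation}
where \(y_{F_r}\) is the restriction of \(y\) to \(F_r\). Let \(V_{jr}\) place its input on the qubits in \(F_r\), set the other qubits to \(\ket0\), and apply \(G_j^{\otimes m}\). The sets \(Y_r\) partition the strings of weight at most \(d\), so Eq.~\ref{eq:hermite} becomes
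\begin{equation}
\ket{\psi^{\otimes m}}=\sum_{j=1}^6\sum_{r=1}^RV_{jr}\ket{\eta_{jr}}.
\end{equation}
This is an \((M,k)\) decomposition with \(M=6R\).

To bound \(M\), note that \(k\theta\le d<(k+1)\theta\). Hence \(d=\lfloor(k+1)\theta\rfloor\), which is a mode of the binomial distribution with parameters \(k\) and \(\theta\). The probability of a mode is at least \(1/(k+1)\), so
\begin{equation}
\label{eq:mode}
\binom kd\frac{(x-1)^d}{x^k}=\binom kd\theta^d(1-\theta)^{k-d}\ge\frac1{m+1}.
\end{equation}
Eqs.~\ref{eq:cover} and~\ref{eq:mode} give
\begin{equation}
Mx^k\le6(m+1)^2\binom{6d}{d}(x-1)^d.
\end{equation}
Finally, \(\binom{6d}{d}(1/6)^d(5/6)^{5d}\le1\), and Eq.~\ref{eq:weighted} follows.
\end{proof}

The vectors in Eq.~\ref{eq:eta} inherit the irregular shape of the sets \(Y_r\), and we have no useful bound on their stabilizer rank. We next give a way of evaluating them that requires no structure.

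\section{Matrix Multiplication Bound}
\label{sec:mm}

By a \emph{stabilizer vector} we mean \(\lambda U\ket{0\cdots0}\), where \(U\) is a Clifford circuit and \(\lambda\in\mathbb Q(\zeta)\) may be zero. Both are assumed to have descriptions of polynomial length. Stabilizer vectors are closed under Clifford gates, Pauli projectors, and contraction of some of the qubits with a stabilizer state. These operations, as well as individual amplitudes, can be computed exactly in polynomial time, including the global phase~\cite{BG,BBCCGH}.

\begin{definition}
A number \(\tau\in(2,3]\) is \emph{admissible} if, for some integer \(q\ge2\), there is a bilinear algorithm with rational coefficients that multiplies two \(q\times q\) matrices using at most \(q^\tau\) products.
\end{definition}

Applied recursively, such an algorithm multiplies \(N\times N\) matrices in \(\mathcal O(N^\tau)\) arithmetic operations while storing \(\mathcal O(N^2)\) numbers. The exponent \(\omega\) of matrix multiplication is the same over \(\mathbb Q\) and \(\mathbb C\), and every \(\tau\in(\omega,3]\) is admissible (see Chapter~15 of Ref.~\cite{BCS}). It was recently proved that \(\omega\le9/4\)~\cite{OAI}; see also Refs.~\cite{DLSW,Pass}.

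We use the unnormalized Bell and GHZ states \(\ket{00}+\ket{11}\) and \(\ket{000}+\ket{111}\).

\begin{lemma}[Tripartite Normal Form~\cite{BFG}]
\label{le:normal}
Let \(\ket\phi\) be a nonzero stabilizer vector on registers \(A\), \(B\) and \(C\). In polynomial time one can find Clifford circuits \(U_A\), \(U_B\), \(U_C\) and a scalar \(\lambda\) such that
\begin{equation}
(U_A\otimes U_B\otimes U_C)\ket\phi=\lambda\ket\Omega.
\end{equation}
Here \(\ket\Omega\) is a tensor product of single-qubit states \(\ket0\), Bell states shared by two registers, and GHZ states shared by all three.
\end{lemma}

Since we need the polynomial running time, Appendix~\ref{sec:normalform} gives a constructive proof.

\begin{theorem}[Overlap with Three Arbitrary States]
\label{th:mm}
Let \(\tau\) be admissible. Let \(\ket\phi\) be a stabilizer vector on three registers of \(K\) qubits each, and let \(\ket\alpha\), \(\ket\beta\), \(\ket\gamma\) be \(K\)-qubit vectors given by their amplitudes. Then \(\braket{\phi}{\alpha\otimes\beta\otimes\gamma}\) can be computed in \(2^{\tau K/2}\poly(K)\) arithmetic operations, storing \(2^K\poly(K)\) numbers.
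\end{theorem}
\begin{proof}
We may assume \(\ket\phi\neq0\) and apply Lemma~\ref{le:normal}. Suppose \(\ket\Omega\) contains \(g\) GHZ states, together with \(a\), \(b\) and \(c\) Bell states on the pairs \(BC\), \(CA\) and \(AB\), respectively. Relabel the registers so that \(a\le b\le c\). Counting the qubits of \(A\) gives
\begin{equation}
\label{eq:count}
g+b+c\le K,\qquad\text{and so}\qquad a\le K/2.
\end{equation}

Compute \(U_A\ket\alpha\), \(U_B\ket\beta\) and \(U_C\ket\gamma\) one gate at a time. This takes \(2^K\poly(K)\) operations. Keep only the amplitudes in which every unentangled qubit of \(\ket\Omega\) has the value \(0\).

Fix a value \(h\in\{0,1\}^g\) of the GHZ qubits. The remaining amplitudes of each vector are indexed by its two groups of Bell qubits. They form matrices \(\mathsf A_h\), \(\mathsf B_h\) and \(\mathsf C_h\) of sizes \(2^b\times2^c\), \(2^c\times2^a\) and \(2^a\times2^b\). Contraction with a Bell or GHZ state sets the corresponding indices equal and sums over them. Therefore
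\begin{equation}
\label{eq:trace}
\braket{\phi}{\alpha\otimes\beta\otimes\gamma}=\bar\lambda\sum_{h\in\{0,1\}^g}\Tr\left[\mathsf A_h\mathsf B_h\mathsf C_h\right].
\end{equation}

Cut \(\mathsf A_h\) and \(\mathsf B_h\) into square blocks of side \(2^a\). Their product then requires \(2^{b-a}2^{c-a}\) block products, each costing \(\mathcal O(2^{\tau a})\) operations. The trace against \(\mathsf C_h\) costs a further \(\mathcal O(2^{a+b})\), which is no larger. By Eq.~\ref{eq:count}, the total over all \(h\) is at most a constant times
\begin{equation}
2^{g+b+c+(\tau-2)a}\le2^{K+(\tau-2)K/2}=2^{\tau K/2}.
\end{equation}
Every matrix that occurs has \(\mathcal O(2^K)\) entries, and the block products are computed one after another. This gives the storage bound.
\end{proof}

The cost is thus a factor of \(2^{\tau/6}\) for each of the \(3K\) qubits.

\section{Scaling of Multi-Pauli Measurement}
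\label{sec:scaling}

\subsection{Exact Overlaps}

We now apply Theorem~\ref{th:decomp} with \(x=2^{\tau/6}\). We apply it separately to twelve blocks of qubits. This makes every term a product over three registers, and it keeps the greedy search of Lemma~\ref{le:cover} cheaper than the main computation.

\begin{theorem}[Magic State Overlaps]
\label{th:main}
Fix an admissible \(\tau\) for which \(x=2^{\tau/6}\) is algebraic, such as any rational admissible \(\tau\). Let \(\sigma(\tau)\) be given by Eq.~\ref{eq:sigma}, and let
\begin{equation}
\mu(\tau)=\frac{x}{18(x-1)}.
\end{equation}
There is a deterministic algorithm that, given a \(t\)-qubit stabilizer vector \(\ket\phi\), computes \(\braket{\phi}{T^{\otimes t}}\) exactly in time \(2^{\sigma(\tau)t}\poly(t)\) and memory \(2^{\mu(\tau)t}\poly(t)\).
\end{theorem}
\begin{proof}
Let \(d=\lceil t/72\rceil\) and \(m=6d\), so that \(t\le12m<t+72\). Append \(12m-t\) qubits in the state \(\ket0\) to \(\ket\phi\), and the same number of copies of \(\ket T\) to the magic state. Each added qubit multiplies the overlap by the known factor \(\braket0T=2^{-1/2}\). It therefore suffices to treat \(12m\) qubits.

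Since \(x>2^{1/3}>6/5\), Theorem~\ref{th:decomp} applies, and \(k=\lfloor dx/(x-1)\rfloor\) is computable in polynomial time because \(x\) is a fixed algebraic number. We first compute the coefficients \(c_{jw}\) and the sets \(F_r\). This takes time \(8^m\poly(m)=2^{t/4}\poly(t)\). That is within the claimed bound, because \(\sigma(\tau)>\sigma(2)>1/4\). Afterwards, any vector in Eq.~\ref{eq:eta} can be tabulated, and we store all of them in \(4^m\poly(m)\) bits.

Insert the decomposition \(\ket{T^{\otimes m}}=\sum_iV_i\ket{\eta_i}\) in each of the twelve blocks:
\begin{equation}
\label{eq:expand}
\braket{\phi}{T^{\otimes12m}}=\sum_{i_1,\ldots,i_{12}=1}^{M}\braket{\phi_{i_1\cdots i_{12}}}{\eta_{i_1}\otimes\cdots\otimes\eta_{i_{12}}},
\end{equation}
where
\begin{equation}
\ket{\phi_{i_1\cdots i_{12}}}=(V_{i_1}\otimes\cdots\otimes V_{i_{12}})^\dagger\ket\phi.
\end{equation}
The adjoint of a Clifford encoding is a Clifford circuit followed by contraction of some qubits with \(\bra0\). Hence \(\ket{\phi_{i_1\cdots i_{12}}}\) is a stabilizer vector on \(12k\) qubits, computable in polynomial time.

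Group the blocks into three registers of four blocks each. Every term of Eq.~\ref{eq:expand} is then an instance of Theorem~\ref{th:mm} with \(K=4k\). Forming its three input vectors takes \(\mathcal O(2^{4k})\) operations, and evaluating it takes \(2^{2\tau k}\poly(t)=x^{12k}\poly(t)\). By Eq.~\ref{eq:weighted}, the number of operations for all \(M^{12}\) terms is
\begin{eqnarray}
(Mx^k)^{12}\poly(t)&\le&\left[\frac{6^6}{5^5}(x-1)\right]^{12d}\poly(t)\nonumber\\
&=&2^{72\sigma(\tau)d}\poly(t)\nonumber\\
&\le&2^{\sigma(\tau)t}\poly(t).
\end{eqnarray}

The terms are evaluated one at a time, so the working storage is \(2^{4k}\poly(t)\) numbers. Since \(x\le\sqrt2\), we have \(k\ge3d\), and the stored tables of size \(4^m\le2^{4k}\) also fit in this bound. Moreover,
\begin{equation}
4k\le\frac{4dx}{x-1}=\mu(\tau)t+\mathcal O(1).
\end{equation}
Appendix~\ref{sec:arithmetic} shows that every number in the computation has \(\poly(t)\) bits. The same bounds therefore hold for bit operations and bits of memory.
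\end{proof}

\subsection{Amplitudes and Probabilities}

\begin{corollary}[Strong Simulation]
\label{co:sim}
Up to factors polynomial in the length of the input:
\begin{enumerate}
\item Any amplitude of a Clifford+\(T\) circuit with \(t\) \(T\) gates can be computed exactly and deterministically in time \(2^{0.358t}\).
\item The probability in Eq.~\ref{eq:prob} can be estimated to relative error \(\epsilon\), with failure probability at most \(p_f\), in time \(2^{0.358t}\epsilon^{-2}\log(1/p_f)\).
\end{enumerate}
Both algorithms use memory \(2^{0.243t}\).
\end{corollary}
\begin{proof}
Appendix~\ref{sec:values} checks that \(\sigma(9/4)<0.358\) and \(\mu(9/4)<0.243\). By continuity, the same inequalities hold for some rational \(\tau>9/4\), and this \(\tau\) is admissible. The first statement follows from Eq.~\ref{eq:overlap} and Theorem~\ref{th:main}.

For the second we use the norm estimator of Bravyi and Gosset~\cite{BG}. Draw a uniformly random \(n\)-qubit stabilizer state \(\ket s\), and set
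\begin{equation}
W=2^n\big|\bra s\Pi\ket{T^{\otimes t}}\ket{0^{n-t}}\big|^2.
\end{equation}
The vector \((I\otimes\bra{0^{n-t}})\Pi\ket s\) is a stabilizer vector on \(t\) qubits. One call to Theorem~\ref{th:main} therefore computes \(W\) exactly.

Because the stabilizer states form a two-design~\cite{Dankert},
\begin{equation}
\mathbb E[W]=p,\qquad\mathbb E[W^2]=\frac{2^{n+1}}{2^n+1}\,p^2\le2p^2.
\end{equation}
By Chebyshev's inequality, the mean of \(\lceil4\epsilon^{-2}\rceil\) independent samples lies within \(\epsilon p\) of \(p\) with probability at least \(3/4\). The median of \(\mathcal O(\log(1/p_f))\) such means fails with probability at most \(p_f\).
\end{proof}

\subsection{Limited Memory}

\begin{corollary}[Time--Memory Trade-off]
\label{co:tradeoff}
For every fixed \(0<f\le1\), Corollary~\ref{co:sim} holds with time exponent \(0.39-0.032f\) and memory exponent \(0.243f\).
\end{corollary}
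\begin{proof}
Corollary~2 of Ref.~\cite{Tang} states that \(\lim_{t\to\infty}t^{-1}\log_2\chi_t<0.39\). Fix a constant \(t_0\) and a stabilizer decomposition of \(\ket{T^{\otimes t_0}}\) with at most \(2^{0.39t_0}\) terms. Its coefficients solve a linear system over \(\mathbb Q(\zeta)\), so they can be taken in that field.

Apply this decomposition to disjoint blocks that cover \((1-f)t+\mathcal O(1)\) of the magic states. Enumerate the resulting \(\mathcal O(2^{0.39(1-f)t})\) terms one at a time. Each leaves an overlap of the form of Eq.~\ref{eq:overlap} on \(ft+\mathcal O(1)\) qubits, which we evaluate with Theorem~\ref{th:main}. The time exponent is \(0.39(1-f)+0.358f\).
\end{proof}

\section{Discussion}

\begin{table}[t]
\begin{tabular}{l|c|c}
\hline
Method & Time & Memory\\
\hline\hline
Bravyi, Smith, Smolin~\cite{BSS} & \(0.468\) & poly\\
Kocia~\cite{Kocia} & \(0.463\) & poly\\
Qassim, Pashayan, Gosset~\cite{QPG} & \(0.397\) & poly\\
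Tang, Zhu, Bai, Wang~\cite{Tang} & \(0.390\) & poly\\
\hline
Theorem~\ref{th:main}, \(\tau=3\) & \(0.439\) & \(0.190\)\\
Theorem~\ref{th:main}, \(\tau=\log_27\)~\cite{Strassen} & \(0.420\) & \(0.201\)\\
Theorem~\ref{th:main}, \(\tau=2.376\)~\cite{CW} & \(0.373\) & \(0.232\)\\
Theorem~\ref{th:main}, \(\tau\to9/4\)~\cite{OAI} & \(\mathbf{0.358}\) & \(0.243\)\\
\hline
\end{tabular}
\caption{Worst-case exponents for strong simulation, rounded up. An entry \(\alpha\) stands for \(2^{\alpha t}\) up to polynomial factors.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} compares our bounds with earlier ones. Both steps contribute to the final exponent. Theorem~\ref{th:mm} alone gives an exponent arbitrarily close to \(3/8\). Theorem~\ref{th:decomp} then removes about \(0.272t\) qubits from the matrix multiplication step. This saves a factor of about \(2^{0.102t}\) per term at the price of about \(2^{0.085t}\) terms.

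Neither step uses a special property of \(\ket T\). If cost is counted in arithmetic operations, Theorem~\ref{th:main} holds for \(t\) copies of any single-qubit state, and hence for circuits with \(t\) rotations through any one angle. If the \(t\) angles are all different, Lemma~\ref{le:hermite} no longer applies. Theorem~\ref{th:mm} still does, and gives any exponent above \(3/8\).

The result has two limitations. First, it bounds the running time and not the stabilizer rank. The best bounds on the exponent of \(\chi_t\) remain \(0.0656\) from below~\cite{LZ} and just under \(0.39\) from above~\cite{Tang}, and Ref.~\cite{Tang} remains the fastest algorithm in polynomial space. Second, the gain is asymptotic. Eq.~\ref{eq:sigma} falls below \(0.39\) only for \(\tau\) below about \(2.53\), where the known matrix multiplication algorithms have very large constants. We have not implemented the algorithm, and we claim no speedup at practical circuit sizes.

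The proof suggests a question about the rank itself. Eq.~\ref{eq:weighted} turns a cost of \(x\) per qubit into a cost of \([6^6(x-1)/5^5]^{1/6}\) per qubit, which is strictly smaller whenever \(x>6/5\). We can apply this map only once, because the vectors \(\ket{\eta_{jr}}\) are no longer tensor powers. A decomposition of the same size whose terms were again tensor powers could be iterated, and the fixed point corresponds to the exponent \(\log_2(6/5)\approx0.263\). We do not know whether such decompositions exist.

\section{Conclusion}

We have lowered the worst-case exponent for strong simulation of Clifford+\(T\) circuits from just under \(0.39\) to below \(0.358\), using exponential memory. Interpolation moves the magic state onto strings of low Hamming weight in six stabilizer bases. A set cover groups these strings into a small number of stabilizer codes, and the tripartite normal form turns each resulting overlap into a matrix product. It remains open whether the same running time can be reached in polynomial space or by a stabilizer decomposition.

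\appendix

\section{Constructive Tripartite Normal Form}
\label{sec:normalform}

We prove Lemma~\ref{le:normal}, whose existence statement is due to Ref.~\cite{BFG}.

Represent Pauli operators on \(N\) qubits, up to phase, by vectors in \(\mathbb F_2^{2N}\) with the usual symplectic form. The stabilizer group of \(\ket\phi\) becomes an \(N\)-dimensional subspace \(\mathcal S\) with \(\mathcal S=\mathcal S^\perp\). We write its elements as \(u=(u_A,u_B,u_C)\), and we use three facts.

\begin{enumerate}
\item[(i)] A nonidentity Pauli operator can be mapped to \(Z\) on one qubit by a Clifford circuit. An anticommuting pair can be mapped to \(X\) and \(Z\) on one qubit. In both cases the circuit is found in polynomial time by Gaussian elimination~\cite{AG}.

\item[(ii)] If \(\mathcal S\) contains \(l\) independent elements supported on the same \(l\) qubits, then those qubits are in a pure stabilizer state and split off as a tensor factor. The signs of the \(l\) generators can be set to \(+1\) by single-qubit Pauli gates.

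\item[(iii)] A vector on a set \(J\) of qubits is the restriction to \(J\) of an element of \(\mathcal S\) if and only if it is orthogonal to every element of \(\mathcal S\) supported in \(J\).
\end{enumerate}

To see (iii), note that a vector supported in \(J\) is orthogonal to all the restrictions exactly when it lies in \(\mathcal S^\perp=\mathcal S\). Taking orthogonal complements within \(J\) gives the claim.

While \(N>0\) qubits remain, we carry out the first of the following cases that applies.

\emph{Case 1: some nonzero element of \(\mathcal S\) is supported on one register.} Map it to \(Z\) by a Clifford circuit on that register, and split off a state \(\ket0\).

\emph{Case 2: two elements \(u,v\in\mathcal S\) are supported on the same two registers, and their restrictions to one of them anticommute.} Since \(u\) and \(v\) commute, their restrictions to the other register also anticommute. Applying (i) in both registers maps \(u\) and \(v\) to \(XX\) and \(ZZ\). We split off a Bell state.

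\emph{Case 3: neither case applies.} Name the registers so that \(C\) has the fewest qubits, \(N_C\le N/3\). Restriction of \(\mathcal S\) to \(C\) has a kernel of dimension at least \(N-2N_C>0\). Choose a nonzero \(u=(u_A,u_B,0)\) in this kernel. Since Case~1 does not apply, \(u_A\ne0\).

Since Case~2 does not apply, the vector \((u_A,0)\) on \(AB\) is orthogonal to every element of \(\mathcal S\) supported on \(AB\). By (iii), \(\mathcal S\) contains an element \(v=(u_A,0,v_C)\).

No nonzero element of \(\mathcal S\) is supported on \(A\), so by (iii) every vector on \(A\) is a restriction. Choose \(w\in\mathcal S\) such that \(w_A\) anticommutes with \(u_A\). Because \(w\) commutes with \(u\) and with \(v\), it follows that \(w_B\) anticommutes with \(u_B\) and that \(w_C\) anticommutes with \(v_C\).

Apply (i) to the pairs \((w_A,u_A)\), \((w_B,u_B)\) and \((w_C,v_C)\). This maps \(w\), \(u\) and \(v\) to \(XXX\), \(ZZI\) and \(ZIZ\), acting on one qubit from each register. We split off a GHZ state.

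Each step removes at least one qubit. All the tests and choices are linear algebra over \(\mathbb F_2\); in Case~2 it suffices, by bilinearity, to test pairs of basis vectors. The procedure therefore runs in polynomial time. Finally, \(\braket{0\cdots0}{\Omega}=1\), so
\begin{equation}
\lambda=\bra{0\cdots0}U_A\otimes U_B\otimes U_C\ket\phi.
\end{equation}
This is a single amplitude of a stabilizer vector, and so it is computable in polynomial time.

\section{Exact Arithmetic}
\label{sec:arithmetic}

Every number in the proof of Theorem~\ref{th:main} lies in \(\mathbb Q(\zeta)\), which contains \(i=\zeta^2\) and \(\sqrt2=\zeta+\zeta^{-1}\). We store a number as four integer coordinates in the basis \(1,\zeta,\zeta^2,\zeta^3\), and we use one common denominator for each array.

By Cramer's rule, the coefficients \(c_{jw}\) can be chosen so that their numerators and common denominator have \(\poly(m)\) bits. Each input amplitude for Theorem~\ref{th:mm} is zero or a product of four of these coefficients.

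One Clifford gate lengthens the entries of a vector by \(\mathcal O(1)\) bits and at most doubles the denominator. There are \(\poly(t)\) gates.

The matrix multiplication recursion has depth \(\mathcal O(t)\). Each level forms linear combinations of a bounded number of entries with fixed rational coefficients, which adds \(\mathcal O(1)\) bits. Two entries are multiplied together only at the bottom of the recursion.

It follows that every term of Eqs.~\ref{eq:trace} and~\ref{eq:expand} has \(\poly(t)\) bits. Its denominator divides a product of four factors: the denominator of the input scalar, the twelfth power of the denominator of the \(c_{jw}\), a power of \(2\), and a power of the common denominator of the bilinear algorithm. The last two exponents are bounded by \(\poly(t)\) uniformly over the terms. All terms therefore share a denominator of \(\poly(t)\) bits, and adding \(2^{\mathcal O(t)}\) of them lengthens the numerators by only \(\mathcal O(t)\) bits.

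\section{Values of the Exponents}
\label{sec:values}

At \(\tau=9/4\) we have \(x=2^{3/8}\). Since \(1.2968^8<8<1.29685^8\),
\begin{equation}
1.2968<x<1.29685.
\end{equation}
Using \(6^6/5^5=14.92992\), we obtain
\begin{equation}
2^{6\sigma(9/4)}<14.92992\times0.29685<4.432.
\end{equation}
On the other hand, \(0.148\ln2>z\) for \(z=0.10258\), so
\begin{equation}
2^{2.148}>4\left(1+z+\frac{z^2}{2}+\frac{z^3}{6}\right)>4.432.
\end{equation}
Hence \(\sigma(9/4)<2.148/6=0.358\). For the memory exponent,
\begin{equation}
\mu(9/4)<\frac{1.2968}{18\times0.2968}<0.243.
\end{equation}

\end{document}
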